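# Sparsity of Optimal Couplings Between Networks: Sharp Bounds for Graphs and Metric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geodesics and Fréchet means in the space of partitioned measure networks are built on the support of an optimal Gromov-Wasserstein coupling. For networks with $n$ nodes, experiments suggest that this support has linear size, but this has been proved only when the objective is concave. We determine its worst-case size for graphs and for metric spaces. Any two simple graphs have an optimal coupling with at most $2n^{4/3}$ nonzero entries, and there are uniformly weighted graphs whose only optimal coupling has $\Omega(n^{4/3})$. Between metric spaces, every local minimizer has at most $n^{6/5}+n$ nonzero entries, and some optimal couplings attain this exponent. The extremal examples come from generalized quadrangles and hexagons. After a small random perturbation of the edge weights, every local minimizer has at most $(2+o(1))n$ nonzero entries. All upper bounds allow arbitrary node weights, labels and partitions.

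## 1. Introduction

The Gromov-Wasserstein distance compares two networks by searching for a coupling of their nodes that distorts pairwise relations as little as possible [7, 14]. Sturm [18] showed that it gives rise to an Alexandrov space of non-negative curvature. Zhang et al. [21] extended this geometry to labelled partitioned measure networks, which include graphs, hypergraphs and multiscale networks.

In these spaces, a geodesic interpolates two network kernels on the support of an optimal coupling. Each nonzero entry of the coupling becomes a node of the interpolating network. The cost of computing geodesics, logarithm maps and free-support Fréchet means therefore depends on how sparse optimal couplings are. Chowdhury and Needham [8] observed empirically that, for networks with $n$ nodes, the support grows linearly in $n$ rather than quadratically. Their averaging algorithm and its extension in [21] rely on this observation, and the general sparsity question is left open in [21, Section 5.4].

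Linear optimal transport always has a solution at a vertex of the coupling polytope, with at most $2n-1$ nonzero entries. The same holds for the Gromov-Wasserstein problem when its objective is concave. This covers pairs of conditionally negative definite kernels [13, 16] and pairs of heat kernels [9]; see Vayer [20] for a recent account. Adjacency matrices and shortest-path metrics are usually not of this kind, and there are pairs of graphs for which no permutation is optimal [15]. For these two classes we know of no earlier subquadratic upper bound and no earlier superlinear example.

**Contributions.** First, we prove that optimal couplings between loopless networks can always be taken subquadratic, with exponent $4/3$ for simple graphs and $6/5$ for metric spaces; see Theorem 1. The proof replaces concavity by an analysis of short cycles in the support.

Second, we show that both exponents are sharp, already for uniform measures; see Theorem 2. Linear sparsity thus fails for graphs and for metric spaces, even when the optimal coupling is unique.

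Third, we show that such examples disappear under noise. For randomly perturbed weights, every local minimizer is asymptotically as sparse as a vertex of the coupling polytope; see Theorem 3.

Fourth, we deduce sharp bounds on the size of geodesics, and exact algorithms that run in time $2^{o(n^2)}$; see Corollaries 2.4 and 2.5.

**Overview.** Section 2 contains the definitions, the main theorems and their consequences. We prove the upper bounds in Section 3, construct the extremal networks in Section 4, and treat random perturbations in Section 5. Section 6 discusses what remains open.

## 2. Sparsity of couplings between generalized networks

### 2.1 Finite networks and their couplings

We work with the finite, quadratic case of the framework of [21]. Throughout, $I$ is an identity matrix, $J$ is an all-ones matrix, and $\|\cdot\|$ is the Euclidean or Frobenius norm.

**Definition 2.1 (Matching problem).** A finite **$k$-partitioned measure network** $P=((X_i,\mu_i)_{i=1}^k,\omega)$ consists of disjoint finite sets $X_i$, fully supported probability measures $\mu_i$, and a kernel $\omega\colon X\times X\to[0,\infty)$ on $X=\sqcup_iX_i$. A **partitioned coupling** of $P$ and $P'$ is a tuple of couplings $\pi_i$ of $\mu_i$ and $\mu_i'$. We regard $\pi=\sum_i\pi_i$ as a matrix indexed by $X\times X'$. Given real matrices $C_i$ of **label costs**, set

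$$\mathcal L(\pi)=\sum_{x,y\in X}\ \sum_{x',y'\in X'}|\omega(x,y)-\omega'(x',y')|^2\,\pi(x,x')\,\pi(y,y')+\sum_{i=1}^k\langle C_i,\pi_i\rangle .$$

A global minimizer of $\mathcal L$ is an **optimal coupling**. It is **minimal** if no optimal coupling has fewer nonzero entries.

When the $C_i$ are squared distances between labels, $\frac12\min\mathcal L^{1/2}$ is the labelled partitioned network distance of [21]. When $k=1$ and $C_1=0$, it is the Gromov-Wasserstein distance.

The **support graph** $S(\pi_i)$ is the bipartite graph on $X_i\sqcup X_i'$ whose edges are the nonzero entries of $\pi_i$. We write $\|\pi_i\|_0$ for its number of edges.

**Definition 2.2 (Classes of kernels).** A non-negative kernel is **loopless** if it is symmetric and vanishes on the diagonal. It is **simple** if it is loopless with values in $\{0,1\}$. A **metric** is a loopless kernel that is positive off the diagonal and satisfies the triangle inequality.

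**Example 2.3 (Loops).** Take $k=1$, uniform measures on $n$ nodes, $\omega=I$ and $\omega'=J-I$. Then $\mathcal L(\pi)$ equals $2\|\pi\|^2$ plus a constant. The product coupling is the only optimal one, and it has $n^2$ nonzero entries. Some hypothesis on the diagonal is therefore needed.

### 2.2 Main results

For the upper bounds, fix an index $i$ and suppose that $|X_i|,|X_i'|\le n$. Let $A$ and $B$ be the restrictions of $\omega$ to $X_i\times X_i$ and of $\omega'$ to $X_i'\times X_i'$. The measures, the label costs and all other blocks of the kernels are arbitrary.

**Theorem 1.**

1. *If $A$ and $B$ are loopless, every minimal optimal coupling satisfies $\|\pi_i\|_0\le n^{3/2}+n$.*
2. *If $A$ and $B$ are simple, every minimal optimal coupling satisfies $\|\pi_i\|_0\le 2n^{4/3}$.*
3. *If $A$ and $B$ are metrics, every local minimizer of $\mathcal L$ satisfies $\|\pi_i\|_0\le n^{6/5}+n$.*

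Minimality cannot be dropped in the first two statements, since every coupling of two edgeless graphs is optimal.

**Theorem 2.** *There is $c>0$ such that, for every sufficiently large $n$, there are pairs of $n$-node networks of each of the following kinds, with $k=1$, no labels and uniform measures:*

1. *simple graphs with a unique optimal coupling, which has at least $cn^{4/3}$ nonzero entries;*
2. *metric spaces having an optimal coupling with at least $cn^{6/5}$ nonzero entries;*
3. *metric spaces with a unique optimal coupling, which has at least $cn^{10/9}$ nonzero entries.*

*In the last two cases all nonzero distances equal $1$ or $2$.*

For simple kernels, $|\omega-\omega'|^p$ does not depend on $p$. The results on simple graphs therefore hold for the Gromov-Wasserstein $p$-distance for every $1\le p<\infty$.

The next theorem uses the bounded-density model of smoothed analysis [4, 17]. An example is an arbitrary pair of weighted graphs in which each weight is replaced by a uniform sample from a nearby interval of length $1/\phi$.

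**Theorem 3.** *There is an absolute constant $C$ with the following property. Let $A$ and $B$ be loopless. Suppose that their entries above the diagonal are mutually independent, lie in $[0,1]$, and have densities bounded by $\phi\ge1$. Let $n\ge3$ and $0<\delta\le1$ satisfy*

$$\delta^{11}n\ge C\phi^8(\log n)^{10}.$$

*Then, with probability at least $1-n^{-10}$, every local minimizer of $\mathcal L$ satisfies $\|\pi_i\|_0\le(2+\delta)n$. This holds simultaneously for all measures, label costs and other blocks of the kernels.*

The constant $2$ is optimal: for generic measures on $n$ nodes, every coupling has at least $2n-1$ nonzero entries. We defer the proofs of the three theorems to Sections 3, 4 and 5.

### 2.3 Consequences for geodesics and computation

In this subsection $k=1$ and there are no labels. Networks at distance zero are identified. The geodesics from $P$ to $P'$ are exactly the curves

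$$P^t=\big(\operatorname{supp}\pi,\ \pi,\ (1-t)\omega+t\omega'\big),$$

with $\pi$ an optimal coupling [18], [21, Section 3.2]. The Fréchet means of two networks are their geodesic midpoints.

**Corollary 2.4.** *Consider networks with at most $n$ nodes. The lower bounds below are for sufficiently large $n$.*

1. *Any two simple graphs have a Fréchet mean with at most $2n^{4/3}$ nodes. For some pairs, the Fréchet mean is unique and every representative of it has at least $cn^{4/3}$ nodes.*
2. *Every point of a geodesic between two metric spaces has a representative with at most $n^{6/5}+n$ nodes. Some midpoints require $cn^{6/5}$ nodes.*

The proof is given at the end of Section 4.

**Corollary 2.5.** *For rational data with at most $n$ nodes, an optimal coupling can be computed exactly in time $2^{O(n^{4/3}\log n)}$ for simple graphs and $2^{O(n^{6/5}\log n)}$ for metric spaces, times a polynomial in the input size.*

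*Proof.* Let $S$ be the support of a minimal optimal coupling. By Lemma 3.1 below, $\mathcal L$ is strictly convex on the affine space of matrices supported in $S$ with the prescribed marginals. The coupling is the unique stationary point on that space, so it is found by solving a linear system. Enumerate all supports of the size allowed by Theorem 1, solve these systems where the solution is unique, and return the best non-negative solution. ∎

## 3. Short cycles in the support of a coupling

### 3.1 A second-order condition

For a bipartite graph $S$, let $\operatorname{Cyc}(S)$ be the space of matrices supported on its edges whose rows and columns all sum to zero. For symmetric $A$ and $B$, define the symmetric bilinear form

$$Q(\xi,\zeta)=\operatorname{tr}(A\xi B\zeta^\top),\qquad Q(\xi)=Q(\xi,\xi).$$

The following is the quadratic version of the classical cycle-cancelling argument for transport problems.

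**Lemma 3.1.** *If $\pi$ is a local minimizer, then $Q\le0$ on $\operatorname{Cyc}(S(\pi_i))$. If $\pi$ is a minimal optimal coupling, then $Q(\xi)<0$ for every nonzero $\xi$ in this space.*

*Proof.* Let $\xi\ne0$ lie in this space. Then $\pi_i+t\xi$ is a coupling for $t$ in a compact interval with $0$ in its interior, and the support shrinks at the endpoints. Along this interval, $\mathcal L$ is a polynomial in $t$ of degree at most two. Since $\xi$ has zero marginals, the coefficient of $t^2$ is

$$\sum|A(x,y)-B(x',y')|^2\,\xi(x,x')\,\xi(y,y')=-2Q(\xi).$$

At a local minimizer the linear coefficient vanishes and $Q(\xi)\le0$. If $Q(\xi)=0$, the polynomial is constant. When $\pi$ is optimal, an endpoint is then an optimal coupling with smaller support. ∎

A cycle $x_1,x_1',x_2,x_2',\dots,x_h,x_h'$, with indices modulo $h$, has a **cycle vector** $\xi$. It equals $+1$ at $(x_t,x_t')$, $-1$ at $(x_t,x_{t-1}')$, and $0$ elsewhere. Suppose that $A$ and $B$ are loopless. For $h=2$, expanding the trace gives

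$$Q(\xi)=4A(x_1,x_2)B(x_1',x_2')\ge0. \tag{3.1}$$

For $h=3$, put $a_t=A(x_{t-1},x_{t+1})$ and $b_t=B(x_{t-1}',x_t')$. Then

$$Q(\xi)=2\sum_{t=1}^3a_t\,(b_{t-1}+b_{t+1}-b_t). \tag{3.2}$$

We use the following form of the Moore bound for irregular graphs.

**Lemma 3.2 (Alon, Hoory and Linial [1]).** *If a bipartite graph has at most $n$ vertices on each side, $e\ge2n$ edges and girth at least $2h$, then $n\ge(e/n-1)^{h-1}$.*

### 3.2 Graphs

*Proof of Theorem 1, parts 1 and 2.* Let $S=S(\pi_i)$ have $e$ edges. By Lemma 3.1 and (3.1), $S$ has no $4$-cycle. Lemma 3.2 with $h=3$ gives part 1.

Now suppose that $A$ and $B$ are simple. For each hexagon of $S$, the sum in (3.2) is negative. Some term is then negative, which forces $a_t=b_t=1$ and $b_{t-1}=b_{t+1}=0$. The sum becomes $a_{t-1}+a_{t+1}-1$. Hence

$$\text{in every hexagon, } a_t=b_t=1 \text{ for one index } t, \text{ and the other four values are } 0. \tag{3.3}$$

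For $(x,x')\in X_i\times X_i'$, let $p(x,x')$ be the number of paths $x,y',y,x'$ in $S$. Two such paths have no inner vertex in common, as there is no $4$-cycle, so together they form a hexagon. If $H$ is the number of hexagons, then

$$\sum_{x,x'}\binom{p(x,x')}{2}=3H.$$

Say that a path $x,y',y,x'$ has *type $A$* if $A(x,y)=1$, and *type $B$* if $B(y',x')=1$. By (3.3), at most one path of each type joins a given pair $(x,x')$. Take a hexagon with distinguished index $t$. Splitting it at $x_{t-1}$ and the opposite vertex gives one path of each type, and the same is true at $x_{t+1}$. Each hexagon thus accounts for two pairs $(x,x')$, and each pair is used at most once. Therefore $2H\le n^2$. Since $p\le1+\binom p2$, the number of paths with three edges is at most $\frac52n^2$.

Put $W=\sum_{yy'\in S}\deg y\,\deg y'$. The number of paths with three edges is $W-\sum_v(\deg v)^2+e$. Two vertices have at most one common neighbour, so $\sum_v(\deg v)^2\le2n^2+2e$. Using $e\le n^2$, we obtain $W\le\frac{11}2n^2$. Hölder's inequality now gives

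$$e\le W^{1/3}\Big(\sum_{yy'\in S}\frac1{\deg y}\Big)^{1/3}\Big(\sum_{yy'\in S}\frac1{\deg y'}\Big)^{1/3}\le W^{1/3}n^{2/3}\le2n^{4/3}.\qquad∎$$

### 3.3 Metric spaces

For a nonempty proper subset $T$ of a finite set, the **cut pseudometric** $\delta_T$ equals $1$ on pairs separated by $T$ and $0$ on other pairs. We need the description of small metric cones [2, 10].

**Lemma 3.3.** *Every metric on at most four points is a non-negative combination of cut pseudometrics. Every metric on five points is a non-negative combination of cut pseudometrics and the ten metrics $\rho_T=2(J-I)-\delta_T$ with $|T|=2$.*

**Proposition 3.4.** *If $A$ and $B$ are metrics, then $Q(\xi)>0$ for the cycle vector of every cycle of length at most $10$.*

*Proof.* Restrict $A$ and $B$ to the $h\le5$ rows and columns of the cycle. Write $Q_{A,B}=\operatorname{tr}(A\xi B\xi^\top)$. This is bilinear in $(A,B)$, and transposing $\xi$ exchanges their roles. Because $\xi$ has zero marginals, we may replace $\delta_T$ by $-2\,\mathbf 1_T\mathbf 1_T^\top$, and $\rho_T$ by $-2(I-\mathbf 1_T\mathbf 1_T^\top)$.

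First consider a cut. The vector $v_T=\xi^\top\mathbf 1_T$ has entries

$$v_T(x_t')=\mathbf 1_T(x_t)-\mathbf 1_T(x_{t+1}).$$

It has two or four nonzero entries, which alternate in sign around the cycle, and $Q_{\delta_T,B}=-2v_T^\top Bv_T$.

If $v_T$ has two nonzero entries, then $Q_{\delta_T,B}$ is four times the $B$-distance between the corresponding columns. If it has four, number those columns $1,2,3,4$ in cyclic order. Then

$$Q_{\delta_T,B}=4\,(B_{12}+B_{23}+B_{34}+B_{41}-B_{13}-B_{24}). \tag{3.4}$$

This is non-negative, by the four triangle inequalities that bound a diagonal by two sides. If it vanishes and $B$ is a metric, all four are equalities. In that case *each diagonal is strictly longer than each side*.

Next, for $h=5$ and two-element sets $T$ and $T'$,

$$\tfrac14Q_{\rho_T,\rho_{T'}}=\|\xi\|^2-\|\xi^\top\mathbf 1_T\|^2-\|\xi\mathbf 1_{T'}\|^2+(\mathbf 1_T^\top\xi\mathbf 1_{T'})^2\ge10-4-4>0 .$$

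Decompose $A$ and $B$ by Lemma 3.3. All terms in the resulting expansion of $Q_{A,B}$ are non-negative. Suppose that $Q_{A,B}=0$. The decompositions cannot both involve a metric $\rho_T$, so we may assume that $A$ is a positive combination of cuts. For each of these cuts, $v_T$ has four nonzero entries and (3.4) vanishes. Together, these cuts separate all $h$ rows.

For $h\le3$ there is no such cut. For $h=4$ there is only one, and it does not separate four points. For $h=5$, such a cut is determined by the column at which $v_T$ vanishes. At least three cuts are needed to separate five points, so two of these columns are not consecutive. After rotating the cycle, they are $x_5'$ and $x_2'$. The first cut gives $B(x_1',x_3')>B(x_1',x_4')$, and the second gives the reverse inequality. This is a contradiction. ∎

*Proof of Theorem 1, part 3.* By Lemma 3.1 and Proposition 3.4, the support graph has girth at least $12$. Apply Lemma 3.2 with $h=6$. ∎

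## 4. Networks with dense optimal couplings

We show that a regular bipartite graph of large girth can be made the support of an optimal coupling. Auxiliary *anchor* nodes supply a linear cost that confines the coupling to the edges of the graph. The remaining kernels are chosen so that the objective is convex on this face of the coupling polytope.

### 4.1 Anchors

Marker nodes are a familiar device in graph matching; see, for example, [6]. The use of a random graph to make them rigid against all couplings is in the spirit of [12].

**Lemma 4.1.** *Let $\theta\in\{0,1\}$, $|X|=|X'|=m$ and $|Z|=N\ge1000m$, with $N$ larger than an absolute constant. Take simple graphs on $X\sqcup Z$ and $X'\sqcup Z$ with no edges inside $Z$. Suppose that each node of $X\sqcup X'$ has at most $m/2$ neighbours in $Z$.*

*Then one can add the same edges inside $Z$ to both graphs so that the following holds. If $G$ and $G'$ are the resulting adjacency matrices, every optimal coupling of the kernels*

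$$\omega=\theta(J-I)+G,\qquad \omega'=\theta(J-I)+G',$$

*with uniform measures, is the identity on $Z$.*

*Proof.* Add each edge inside $Z$ independently with probability $1/2$. For bijections $\alpha,\beta\colon X\sqcup Z\to X'\sqcup Z$, put

$$E_{\alpha\beta}(x,y)=|\omega(x,y)-\omega'(\alpha x,\beta y)|^2 .$$

Let $a(\alpha)$ be the number of nodes of $Z$ moved by $\alpha$, and let $a=\max(a(\alpha),a(\beta))$. We claim that, with positive probability,

$$\sum_{z,w\in Z}E_{\alpha\beta}(z,w)\ge aN/30\quad\text{for all }\alpha,\beta. \tag{4.1}$$

By symmetry, suppose that $a=a(\alpha)\ge1$. There are at least $a(N-2)$ pairs $(z,w)\in Z^2$ with $\alpha z\ne z$ and $w\notin\{z,\alpha z\}$. For each of them, $\omega(z,w)$ is compared with a constant or with an independent random entry. Hence $E_{\alpha\beta}(z,w)\ge1$ with probability at least $1/2$.

Each random edge occurs in at most four of these comparisons. We can therefore choose $a(N-2)/7$ comparisons that depend on disjoint sets of edges. By Hoeffding's inequality, fewer than a quarter of them are mismatches with probability at most $e^{-a(N-2)/56}$. There are at most $(3N^2)^{2a}$ choices for the restrictions of $\alpha$ and $\beta$ to $Z$. A union bound proves the claim. Fix a graph satisfying (4.1).

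For each $\alpha$, choose a bijection $\hat\alpha$ that fixes $Z$ and agrees with $\alpha$ at every $x\in X$ with $\alpha x\in X'$. The two bijections differ at no more than $2a(\alpha)$ nodes. The matrix $E_{\hat\alpha\hat\beta}$ vanishes on $Z\times Z$. Each of its rows and columns has at most $2m$ nonzero entries, each at most $4$. It agrees with $E_{\alpha\beta}$ outside at most $2a$ rows and $2a$ columns. Consequently,

$$\sum E_{\alpha\beta}\ \ge\ \sum E_{\hat\alpha\hat\beta}-32ma+aN/30\ \ge\ \sum E_{\hat\alpha\hat\beta}+ma. \tag{4.2}$$

By Birkhoff's theorem, any coupling $\pi$ is the average of the couplings induced by a random bijection $\alpha$. With $\beta$ an independent copy of $\alpha$, we have $(m+N)^2\mathcal L(\pi)=\mathbb E\sum E_{\alpha\beta}$. By (4.2), replacing $\alpha$ with $\hat\alpha$ strictly lowers $\mathcal L$ unless $a(\alpha)=0$ almost surely. ∎

### 4.2 Distance kernels of a graph with large girth

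Let $r\in\{1,2,3\}$. Let $\Gamma$ be a $d$-regular bipartite graph of girth at least $4r+4$, with sides $X$ and $X'$ of size $m$. Let $A_s$ and $B_s$ be the indicator matrices of the pairs at $\Gamma$-distance $2s$ in $X$ and in $X'$, respectively.

For a matrix $Y$ supported on the edges of $\Gamma$, let $\sigma(v)$ be the sum of its entries at the vertex $v$. The next lemma elaborates on the standard action of non-backtracking walks on the cycle space; compare [3].

**Lemma 4.2.** *For $0\le s,t\le r$,*

$$\operatorname{tr}(A_sYB_tY^\top)=\gamma_{st}\|Y\|^2+R_{st}(\sigma),\qquad
\gamma_{st}=\begin{cases}1&s=t=0,\\2&s=t\ge1,\\-1&|s-t|=1,\\0&\text{otherwise,}\end{cases}$$

*where $R_{st}$ depends on $Y$ only through $\sigma$. If $0\le\sigma\le1$, then*

$$|R_{st}(\sigma)-R_{st}(1)|\le C\,d^{2r-1}\sum_v(1-\sigma(v))$$

*for an absolute constant $C$.*

*Proof.* The trace is the sum of $Y(e)Y(f)$ over ordered pairs of edges $e=xx'$ and $f=yy'$ with $\operatorname{dist}(x,y)=2s$ and $\operatorname{dist}(x',y')=2t$. These two edges and the two shortest paths form a connected graph with at most $4r+2$ edges, which must be a tree. So either $e=f$, or $e$ and $f$ are the end edges of a path. Conversely, every path with at most $2r+1$ edges is the unique shortest path between its ends.

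It follows that the trace is $\|Y\|^2$ when $s=t=0$, and is $0$ when $|s-t|\ge2$. In the other cases it is the sum of $Y(\text{first edge})\,Y(\text{last edge})$ over a family of oriented paths:

- for $s=t\ge1$, the paths with $2s+1$ edges, starting on either side;
- for $|s-t|=1$, the paths with $s+t+1$ edges, starting on one prescribed side.

Consider the following sums over oriented paths $v_0,\dots,v_h$ starting on a prescribed side:

$$W_h=\sum Y(v_0v_1)\,Y(v_{h-1}v_h),\qquad U_h=\sum Y(v_0v_1)\,\sigma(v_h),\qquad V_h=\sum\sigma(v_0)\,\sigma(v_h).$$

We have $W_1=\|Y\|^2$. Summing over the last vertex gives $W_{h+1}=U_h-W_h$. Summing over the first vertex gives $U_1=V_0$ and $U_h=V_{h-1}-U_{h-1}$ for $h\ge2$, where the sums on the right start on the opposite side.

For $h\le2r+1$, therefore, $W_h$ equals $(-1)^{h-1}\|Y\|^2$ plus a signed sum of boundedly many terms $V_j$ with $j\le2r-1$. This gives the coefficients $\gamma_{st}$. Finally, $V_j$ differs from its value at $\sigma\equiv1$ by at most $2d^j\sum_v(1-\sigma(v))$. ∎

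### 4.3 Prescribing the support

**Proposition 4.3.** *There are absolute constants $d_0$ and $C_0$ with the following property. Let $\Gamma$ be as above, with $d\ge d_0$, and let $n\ge C_0m$. Then there are two uniformly weighted $n$-node networks on $X\sqcup Z$ and $X'\sqcup Z$ for which the coupling that is the identity on $Z$ and uniform on the edges of $\Gamma$ is optimal.*

*The kernels are simple if $r=1$, and are metrics with nonzero values in $\{1,2\}$ if $r=2,3$. The optimal coupling is unique if $r=1$ or $r=3$.*

*Proof.* Define $\theta$, $B^+$ and $\kappa$ by the following table.

| $r$ | $\theta$ | $B^+$ | $\kappa$ |
|---|---|---|---|
| 1 | 0 | $B_0+B_1$ | 1 |
| 2 | 1 | $2B_0+B_1+B_2$ | 0 |
| 3 | 1 | $2B_0+B_1+B_3$ | 1 |

Put the simple graph $A_r$ on $X$ and the simple graph $J-B^++\theta I$ on $X'$.

Let $\lambda$ be an absolute integer constant, to be fixed below. Let $Z$ have $n-m$ nodes, including $\lambda$ copies of each $z\in X$. Join $x\in X$ to the copies of $z$ when $\operatorname{dist}(x,z)\le2r$. Join $x'\in X'$ to the copies of $z$ when $\operatorname{dist}(x',z)=2r-1$. Denote the indicator vectors of these neighbourhoods in $Z$ by $u_x$ and $v_{x'}$.

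Each neighbourhood has at most $2\lambda d^{2r}$ nodes, while $m\ge(d-1)^{2r+1}$ by Lemma 3.2. Lemma 4.1 therefore applies once $d_0$ and $C_0$ are large in terms of $\lambda$. The resulting kernels are of the stated kinds, since any loopless kernel with off-diagonal values in $\{1,2\}$ is a metric.

It remains to optimize over the couplings $\frac1n(D\oplus I_Z)$, with $D$ doubly stochastic on $X\times X'$. Up to an additive constant and a positive factor, their objective is

$$\Phi(D)=F(D)-2\sum_{x,x'}D(x,x')\langle u_x,v_{x'}\rangle,\qquad F(D)=\operatorname{tr}\big((A_r-\theta I)DB^+D^\top\big).$$

Let $D_0$ equal $1/d$ on the edges of $\Gamma$ and $0$ elsewhere. Let $Y$ be the restriction of $D$ to these edges, and let $\eta$ be the total mass of $D-Y$. Then $\sum_v(1-\sigma(v))=2\eta$.

*The quadratic term.* Lemma 4.2 gives $F(Y)=\kappa\|Y\|^2+R(\sigma)$, where $R$ is a fixed combination of the $R_{st}$. Indeed, for $r=1,2,3$ the coefficient of $\|Y\|^2$ is, respectively,

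$$-1+2=1,\qquad(-1+2)-(2-1)=0,\qquad 2-(2-1)=1.$$

The matrices $A_r$ and $B^+$ are non-negative, and the entries of $B^+$ are at most $2$. Hence

$$F(D)\ge F(Y)-2\sum_{x\in X}(1-\sigma(x)^2)\ge F(Y)-4\eta.$$

Also $\|Y\|^2\ge(m-\eta)^2/(md)\ge\|D_0\|^2-2\eta$. Combining these estimates with Lemma 4.2 gives

$$F(D)\ge F(D_0)-C_1d^{2r-1}\eta, \tag{4.3}$$

where $C_1$ is an absolute constant independent of $\lambda$.

*The linear term.* If $xx'$ is an edge of $\Gamma$, then $v_{x'}\le u_x$, so $\langle u_x,v_{x'}\rangle=\lambda d(d-1)^{2r-2}$.

Suppose that $xx'$ is not an edge. Let $f(h)$ count the vertices $w$ with $\operatorname{dist}(x',w)=h$ and $\operatorname{dist}(x,w)\le h+1$. Then $f(0)=0$. For $1\le h\le2r-1$, consider the predecessor $w^-$ of such a vertex on its shortest path from $x'$. Either $w^-$ is counted by $f(h-1)$, or $\operatorname{dist}(x,w^-)=h+2$ by parity. In the second case, the girth assumption makes $w$ the only neighbour of $w^-$ that is closer to $x$. Thus

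$$f(h)\le df(h-1)+d^{h-1},\qquad\text{and so}\qquad f(h)\le hd^{h-1}.$$

It follows that $\langle u_x,v_{x'}\rangle\le5\lambda d^{2r-2}$. For large $d$, the value on edges exceeds every value on non-edges by at least $\lambda d^{2r-1}/2$.

*Conclusion.* Together with (4.3), this gives

$$\Phi(D)\ge\Phi(D_0)+(\lambda-C_1)\,d^{2r-1}\eta.$$

Choose $\lambda>C_1$. Then $D_0$ is optimal, and every minimizer has $\eta=0$. When $\eta=0$, we have $\sigma\equiv1$, so $\Phi(D)$ equals $\kappa\|D\|^2$ plus a constant. If $\kappa=1$, the only minimizer is $D_0$. ∎

*Proof of Theorem 2.* For every prime $q$, the following regular bipartite graphs exist.

- For $r=1$, the incidence graph of a generalized quadrangle has degree $q+1$, girth $8$, and at most $2q^3$ vertices on each side [5].
- For $r=2$, the incidence graph of a generalized hexagon has degree $q+1$, girth $12$, and at most $2q^5$ vertices on each side [5].
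- For $r=3$, the graph $CD(11,q)$ has degree $q$, girth at least $16$, and at most $q^9$ vertices on each side [11].

Let $b=3,5,9$, respectively. For large $n$, Bertrand's postulate gives a prime $q$ of order $n^{1/b}$ with $2q^b\le n/C_0$. Take disjoint copies of the corresponding graph so that $n/(2C_0)\le m\le n/C_0$. Proposition 4.3 gives an optimal coupling with at least $mq\ge cn^{1+1/b}$ nonzero entries. ∎

*Proof of Corollary 2.4.* The upper bounds follow from Theorem 1. For the lower bounds, consider a coupling of zero distortion between a midpoint and another representative. Two nodes of the midpoint that are coupled to the same node must have equal rows in the midpoint kernel. It therefore suffices to count distinct rows.

In the metric case, the midpoint kernel is a metric on $\operatorname{supp}\pi$, so all its rows are distinct. In the graph case, the row of an edge $xx'$ of $\Gamma$ restricts to $(u_x+v_{x'})/2$ on the anchors. Since $v_{x'}\le u_x$, this row determines both vectors. They in turn determine $x$ and $x'$, because $\Gamma$ has girth at least $8$. ∎

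## 5. Randomly perturbed networks

We show that a support with more than $(2+\delta)n$ edges contains many short cycles that depend on different random weights. It is then very unlikely that $Q$ is negative semidefinite on their span.

Set

$$\ell=7\delta^{-1}\log n,\qquad K=\lceil(500\phi^2\ell^2)^2\rceil,\qquad M=\binom K2.$$

If the constant in Theorem 3 is large enough, its hypothesis gives $4K^2\ell^2\le\delta n$.

**Definition 5.1.** A **fresh sequence** consists of $K$ cycles of length at most $\ell$, with a marked edge $p_sq_s\in X_i\times X_i'$ on the $s$th cycle, such that neither $p_s$ nor $q_s$ lies on an earlier cycle.

**Lemma 5.2.** *A bipartite graph on $X_i\sqcup X_i'$ with no $4$-cycle and more than $(2+\delta)n$ edges contains a fresh sequence.*

*Proof.* Suppose that fewer than $K$ cycles have been chosen, and let $U$ be the set of their vertices. Delete all edges inside $U$. Also delete all edges joining $U$ to outside vertices that have at least two neighbours in $U$. Each pair of vertices has at most one common neighbour, so at most $2|U|^2\le2K^2\ell^2\le\delta n/2$ edges are deleted.

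By Lemma 3.2, the remaining graph has a cycle of length at most

$$2+\frac{2\log n}{\log(1+\delta/2)}\le\ell .$$

This cycle has a vertex outside $U$, and at most one of that vertex's two neighbours on the cycle lies in $U$. The cycle therefore has an edge with both ends outside $U$, which we mark. ∎

**Lemma 5.3.** *Fix a fresh sequence, with cycle vectors $\xi_1,\dots,\xi_K$. The matrix $H_{st}=Q(\xi_s,\xi_t)$ is negative semidefinite with probability at most $e^{-M}$.*

*Proof.* We always have $|H_{ss}|\le\ell^2$. If $H$ is negative semidefinite, then $-H$ remains positive semidefinite when its diagonal entries are raised to $\ell^2$. Let $V$ be the volume of the set of arrays $(H_{st})_{s<t}\in\mathbb R^M$ with this property.

Given the leading $t\times t$ block $L$ of the raised matrix, the next column lies in an ellipsoid whose volume is $\ell^t\sqrt{\det L}$ times that of the unit $t$-ball. Hadamard's inequality gives $\det L\le\ell^{2t}$, and the unit $t$-ball has volume at most $(2\pi e/t)^{t/2}$. Since $\sum_{t<K}t\log(K/t)\le M$, we obtain

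$$V\le\prod_{t=1}^{K-1}\ell^{2t}(2\pi e/t)^{t/2}\le\big(7\ell^2/\sqrt K\big)^M. \tag{5.1}$$

Choose signs so that $\xi_s(p_s,q_s)=1$, and let $\bar q_s$ be the other neighbour of $p_s$ on its cycle. Order the pairs $s<t$ first by $t$ and then by $s$. By freshness, $H_{st}$ does not involve $A(p_{s'},p_{t'})$ for any later pair $(s',t')$. Its coefficient on $A(p_s,p_t)$ is

$$c_{st}=B(q_s,q_t)-B(q_s,\bar q_t)-B(\bar q_s,q_t)+B(\bar q_s,\bar q_t).$$

Likewise, $c_{st}$ does not involve $B(q_{s'},q_{t'})$ for any later pair, and its coefficient on $B(q_s,q_t)$ is $1$. In particular, all $c_{st}$ are nonzero almost surely.

Condition on everything except the $M$ variables $A(p_s,p_t)$. The array $(H_{st})_{s<t}$ is a triangular affine function of these variables, so its density is at most $\phi^M/\prod|c_{st}|$. Using $\min(1,z)\le\sqrt z$, we get

$$\mathbb P(H\preceq0)\le(V\phi^M)^{1/2}\ \mathbb E\prod_{s<t}|c_{st}|^{-1/2}.$$

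A random variable $c$ with density at most $\phi$ satisfies $\mathbb E|c|^{-1/2}\le3\sqrt\phi$. Integrating out the variables $B(q_s,q_t)$ in reverse order bounds the last expectation by $(3\sqrt\phi)^M$. By (5.1) and the choice of $K$,

$$\mathbb P(H\preceq0)\le\big(63\phi^2\ell^2/\sqrt K\big)^{M/2}\le e^{-M}.\qquad∎$$

*Proof of Theorem 3.* There are at most $n^{2K\ell}$ fresh sequences, and $M\ge4K\ell\log n$. By Lemma 5.3, with probability at least $1-n^{-10}$, the form $Q$ takes a positive value on the span of every fresh sequence. Almost surely, all off-diagonal entries of $A$ and $B$ are positive as well. Both events depend only on $A$ and $B$.

On their intersection, let $\pi$ be any local minimizer. By Lemma 3.1 and (3.1), $S(\pi_i)$ contains no $4$-cycle and no fresh sequence. Lemma 5.2 gives $\|\pi_i\|_0\le(2+\delta)n$. ∎

## 6. Discussion

Optimal couplings between loopless networks can always be taken subquadratic. The worst-case exponent is $4/3$ for the sparsest optimal coupling between simple graphs, and $6/5$ for an arbitrary optimal coupling between metric spaces. Theorem 3 shows that linear sparsity is restored by noise in the edge weights, which offers an explanation for its appearance in experiments.

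Two gaps remain. For loopless kernels with arbitrary weights, we have only shown that the exponent for the sparsest optimal coupling lies between $4/3$ and $3/2$. For metric spaces, the example in Theorem 2(2) also has sparse optimal couplings. The exponent for the *sparsest* optimal coupling between metric spaces is therefore only known to lie between $10/9$ and $6/5$. By Proposition 4.3, denser regular bipartite graphs of girth $16$ would improve the lower bound.

It would also be useful to have sharp bounds on the size of Fréchet means of three or more networks, and to determine how the metric exponent depends on $p$.
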